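\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{propositionand}[definition]{Proposition and Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spn}[1]{\langle #1\rangle}
\title[Vessiot's Theorem for spherical curvature lines]{Vessiot's Theorem for discrete isothermic nets with spherical curvature lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\begin{minipage}{11cm}\small
\textbf{Abstract.} We extend the discrete Vessiot Theorem from channel surfaces to isothermic nets with a family of circular or spherical curvature lines. Nets with circular lines are twisted surfaces of revolution, cylinders or cones. For nets with spherical lines, the spheres belong to a $2$-dimensional linear system. These conclusions hold as soon as one line has $9$, respectively $33$, consecutive distinct vertices, and both numbers are optimal. We also construct all non-degenerate nets of either kind, without any restriction on their cross-ratios.
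\end{minipage}
\end{center}

\section{Introduction}
\noindent Isothermicity is a strong restriction on a surface whose curvature lines are simple curves. The classical instance is Vessiot's Theorem: up to M\"obius transformation, an isothermic surface with a family of circular curvature lines is a surface of revolution, a cylinder or a cone. Hertrich-Jeromin, Rossman and Szewieczek \cite[Thm.~4.5]{HRS} obtained the same conclusion for their discrete channel surfaces.

In this paper we remove the channel condition, and we allow the curvature lines to lie on spheres instead of circles. Our tool is a linear subspace attached to a discrete curve, which we call its axis. All curvature lines of the family turn out to have the same axis. This leads to a construction of all such nets (Section~\ref{sec:construct}), and a lower bound for the dimension of the axis gives our main result, Theorem~\ref{thm:main}.

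\subsection{Vessiot's Theorem and problems with its extension}
By \cite[Prop.~4.2]{HRS}, the three classes in Vessiot's Theorem can be recognized from the spheres through adjacent generating circles. In a suitable Euclidean subgeometry, these spheres
\begin{itemize}
\item[(V1)] meet one straight line at right angles, or
\item[(V2)] are planes perpendicular to one plane, or
\item[(V3)] are planes through one point.
\end{itemize}
These conditions make sense for any family of spheres, and say that the family lies in a $2$-dimensional linear system. We ask whether they hold for the spheres that carry the curvature lines of an isothermic net.

Smooth isothermic surfaces with planar curvature lines were determined by Darboux \cite{D}, see also \cite{BHS}; spherical curvature lines are studied in \cite{CPS}. For a Lie geometric version of the smooth Vessiot Theorem and for linear Weingarten channel surfaces, see \cite{HPP,P}. Circular nets with spherical or circular parameter lines are treated in \cite{BF}.

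The work closest to ours is that of Hoffmann and Szewieczek \cite{HS}. They describe the isothermic nets with spherical lines whose \emph{cross-ratio is constant along each ribbon} between two such lines. The description of all isothermic nets with a family of spherical lines is stated as an open problem in \cite{HS} and in \cite[\S 11.2]{AF2}. Affolter and Fairley \cite[\S 8.1]{AF1} expect the spheres of the nets in \cite{HS} to lie in a $2$-dimensional linear system.

As in \cite{HS}, we assume that adjacent lines span different spheres (or different circles). Under this assumption, Proposition~\ref{prop:curves} and Theorem~\ref{thm:next} construct all the nets, and Proposition~\ref{prop:elliptic} expresses their spherical lines by elliptic functions in the generic case. Theorem~\ref{thm:main} confirms the expectation of \cite{AF1} for lines with at least seven vertices, and it extends the conclusion to arbitrary cross-ratios.

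Some assumption on the length of the lines cannot be avoided. This is so even for channel surfaces, where \cite[Thm.~4.5]{HRS} tacitly requires five vertices on a generating circle (Example~\ref{ex:tube}). We determine the least number of consecutive distinct vertices on one line that forces the conclusion:
\begin{center}
\smallskip
\begin{tabular}{lcl}
isothermic net & vertices & conclusion\\ \hline
channel surface & $5$ & surface of revolution, cylinder or cone\\
circular lines & $9$ & a twisted version of one of these\\
spherical lines & $33$ & (V1), (V2) or (V3)
\end{tabular}
\end{center}

\subsection{Preliminaries}
We model $S^3$ as the projective light cone of $\R^{4,1}$, with inner product $(.,.)$ and linear span $\spn{\dots}$. Circles and $2$-spheres correspond to Lorentzian subspaces of dimension $3$ and $4$. We often use that two null vectors are orthogonal only if they are parallel, and that three distinct null lines are linearly independent. We write
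\[
(x\otimes y)v:=(y,v)x,\qquad x\wedge y:=x\otimes y-y\otimes x,
\]
and $R_v$ for the reflection in a non-null vector $v$. If $x,y$ are null and not parallel, then $R_{x-y}$ interchanges them.

A $2$-plane $W\subset\R^{4,1}$ is a sphere pencil. According as $W$ is spacelike, degenerate or Lorentzian, there is a Euclidean subgeometry in which the pencil consists of the planes through a line, of parallel planes, or of concentric spheres. A sphere is orthogonal to the pencil exactly when its $4$-dimensional subspace contains $W$. Thus a family of spheres satisfies one of (V1)--(V3) if and only if the corresponding subspaces share a $2$-plane.

\subsection{Discrete isothermic nets}
Let $I,J\subset\mathbb Z$ be intervals containing $0$ and $1$, and let $f:I\times J\to S^3$. The curves $m\mapsto f_{m,n}$ are the \emph{$+$-lines} of $f$. Throughout, the four vertices of a face are distinct, and so are any three consecutive vertices of a $+$-line.

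The net is \emph{isothermic} if it has a null lift $F$ that solves a Moutard equation
\begin{equation}\label{eq:M}
F_{m+1,n+1}-F_{m,n}=\rho_{m,n}(F_{m+1,n}-F_{m,n+1}),\qquad \rho_{m,n}\neq0 .
\end{equation}
By \cite{BS}, this is equivalent to the definition by factorizing cross-ratios and, for nowhere-spherical nets, to the $5$-point sphere condition used in \cite{HRS}. Since $F$ is null, \eqref{eq:M} implies that the \emph{labels}
\[
a_m:=(F_{m,n},F_{m+1,n}),\qquad b_n:=(F_{m,n},F_{m,n+1})
\]
depend on one index only, and that $\rho_{m,n}(F_{m+1,n},F_{m,n+1})=a_m-b_n$. The cross-ratio of a face is $a_m/b_n$, so the nets of \cite{HS} are those with constant $a_m$.

\begin{definition}
Let $k\in\{1,2\}$ and $V_n:=\spn{F_{m,n}\mid m\in I}$. The net is \emph{$k$-spherical} if $\dim V_n=k+2$ and $V_n\ne V_{n+1}$ for all $n$.
\end{definition}

\section{The axis of a curvature line}
\subsection{Invariance of the axis}
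A \emph{polarized curve} is a sequence $(x_m)_{m\in I}$ of null vectors with labels $a_m=(x_m,x_{m+1})\ne0$. It is \emph{regular} if $x_{m-1}\nparallel x_{m+1}$ for all $m$. Let $V$ be its span, and define skew maps $X_m$, up to an additive constant, by $X_{m+1}-X_m=x_m\wedge x_{m+1}$.

\begin{definition}
The \emph{axis} of a polarized curve is the subspace
\[
A:=\Big\{\sum c_mX_mx_m\ \Big|\ \sum c_mx_m=0\Big\},
\]
where the sums are finite.
\end{definition}
\noindent The additive constant does not affect $A$. Taking $X_0=0$, we see that $A\subset V$.

\begin{propositionand}\label{prop:axis}
All $+$-lines of a $k$-spherical isothermic net have the same axis $A$, called the \emph{axis of the net}. In particular, $A\subset V_n$ for all $n$.
\end{propositionand}
\begin{proof}
Label a face $(1234)$, with $F_3-F_1=\rho(F_2-F_4)$, $a=(F_1,F_2)$ and $b=(F_1,F_4)$. As $(F_1-F_3)\wedge(F_2-F_4)=0$, there is a map $X$ on $I\times J$ with $X_j-X_i=F_i\wedge F_j$ on all edges $(ij)$, cf.~\cite{BCHPR}.

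We claim that $G:=XF$ solves \eqref{eq:M} with the same $\rho$. Adding a constant to $X$ adds a solution to $G$, so we may assume $X_1=0$. Then $G_1=0$, $G_2=-aF_2$, $G_4=-bF_4$ and
\[
G_3=\big((F_1-F_3)\wedge F_2\big)F_3=-b\rho(F_2-F_4)-\rho(a-b)F_2=\rho(G_2-G_4).
\]

Let $H_n\subset\R^{4,1}\oplus\R^{4,1}$ be the span of $F\oplus G$ along the $n$-th line. The axis of this line is $A_n=\{v\mid 0\oplus v\in H_n\}$. The Moutard equation gives
\begin{equation}\label{eq:H}
H_{n+1}\subset H_n+\spn{F_{0,n+1}\oplus G_{0,n+1}} .
\end{equation}
The first components show that $F_{0,n+1}\notin V_n$, because $V_{n+1}\not\subset V_n$. Hence any vector $0\oplus v$ in the right hand side of \eqref{eq:H} lies in $H_n$. So $A_{n+1}\subset A_n$, and equality follows by symmetry.
\end{proof}

\subsection{Linear conserved quantities}
For a polarized curve put $U:=V\cap A^\perp$.

\begin{lemma}\label{lem:Z}
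A vector $q\in V$ lies in $U$ if and only if there is a sequence $Z_mq\in V$ with
\begin{equation}\label{eq:Z}
Z_{m+1}q-Z_mq=(x_m\wedge x_{m+1})q,\qquad (Z_mq,x_m)=0 .
\end{equation}
This sequence is unique, and hence linear in $q$.
\end{lemma}
\begin{proof}
Take $X_0=0$. The first equation has the solutions $X_mq+c$ with $c\in V$, and the second then reads $(c,x_m)=(q,X_mx_m)$. Such a $c$ exists exactly when the right hand side respects all linear relations among the $x_m$, that is, when $q\perp A$. It is unique since the $x_m$ span the non-degenerate space $V$.
\end{proof}

\noindent Put $P_m(\lambda)q:=\lambda q+Z_mq$. For an edge $(ij)$ with label $a$, in either orientation, \eqref{eq:Z} gives
\begin{equation}\label{eq:P}
(P_i(\lambda)q,x_i)=\lambda(q,x_i),\qquad (P_i(\lambda)q,x_j)=(\lambda-a)(q,x_j).
\end{equation}
Consequently
\begin{equation}\label{eq:Gamma}
P_j=\Gamma_{ji}P_i,\qquad\text{where}\quad
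\Gamma_{ji}(\lambda):=\mathrm{id}+\frac{x_i\otimes x_j}{\lambda-a}-\frac{x_j\otimes x_i}{\lambda}.
\end{equation}
The map $\Gamma_{ji}=\Gamma_{ij}^{-1}$ multiplies $x_i$ by $\lambda/(\lambda-a)$ and $x_j$ by $(\lambda-a)/\lambda$, and it fixes $\spn{x_i,x_j}^\perp$ pointwise. So it is orthogonal with determinant $1$, and the polynomials $(P_mq,P_mq')$ do not depend on $m$. Up to a change of the parameter, $\Gamma$ is the usual family of connections of an isothermic net, and $Pq$ is a linear conserved quantity in the sense of \cite{BHRS}, defined along one curve only.

Given a subspace $U'\subset U$, we set
\[
N_m(\lambda):=V\cap(P_m(\lambda)U')^\perp .
\]
By \eqref{eq:P}, we have $x_i\in N_i(0)$ and $x_j\in N_i(a)$.

\section{An isothermic net from one prescribed curvature line}\label{sec:construct}
\subsection{Construction of all $k$-spherical isothermic nets}
We first construct the initial curve.

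\begin{proposition}\label{prop:curves}
Let $V$ be Lorentzian, $U'\subset V$ a subspace, $x_0\in V$ null and $Z_0:U'\to V\cap x_0^\perp$ linear. Pass from a vertex $i$ to a neighbour $j$ by choosing $a\ne0$ and a null vector $x_j\in N_i(a)$ with $(x_i,x_j)=a$, and put $Z_j:=Z_i+x_i\wedge x_j$. Then \eqref{eq:Z}--\eqref{eq:Gamma} hold on $U'$. A polarized curve that spans $V$ arises in this way if and only if its axis is orthogonal to $U'$.
\end{proposition}
\begin{proof}
We have $(Z_jq,x_j)=(P_i(a)q,x_j)$, so the recursion restates \eqref{eq:Z}. Now apply Lemma~\ref{lem:Z}.
\end{proof}

\noindent Call $(q,b)\in U\times\R$ \emph{admissible} if $P_m(b)q$ is timelike. This is an open condition, and it does not depend on $m$. The following formula is modelled on the complementary nets of \cite{BHRS}.

\begin{theorem}\label{thm:next}
Let $x$ be a regular polarized curve with $\dim V=k+2$. Then $x$ and a second curve $y$ form the Moutard lift of a $k$-spherical isothermic net on $I\times\{0,1\}$ if and only if
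\begin{equation}\label{eq:next}
y_m=\frac{P_m(b)q+s}{(q,x_m)},
\end{equation}
where $(q,b)$ is admissible, $s\in V^\perp$ and $(s,s)=-(P_m(b)q,P_m(b)q)$. In this case the span of $y$ meets $V$ in $V\cap q^\perp$.
\end{theorem}
\begin{proof}
Suppose $u_m:=(q,x_m)$ never vanishes and put $z_m:=u_my_m$. Then the Moutard equation with $\rho_m=-u_m/u_{m+1}$ is equivalent to
\begin{equation}\label{eq:z}
z_{m+1}-z_m=u_{m+1}x_m-u_mx_{m+1}=(x_m\wedge x_{m+1})q .
\end{equation}

Let $(x,y)$ be a net as in the statement. Choose a vector orthogonal to all $y_m$ but not to $V$, and let $q$ be its projection to $V$. Pairing this vector with \eqref{eq:M} gives $u_m=-\rho_mu_{m+1}$. So no $u_m$ vanishes, and \eqref{eq:z} holds. With $b=(x_m,y_m)$, the sequence $z_m-bq$ solves both equations \eqref{eq:Z}. Its $V^\perp$-component is a constant $s$, and Lemma~\ref{lem:Z} gives $q\in U$ and $z_m=P_m(b)q+s$. As $y$ does not lie in $V$, the vector $s$ is non-zero and thus spacelike. Since $z_m$ is null, $(q,b)$ is admissible.

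Conversely, let $(q,b)$ be admissible. A timelike vector is not orthogonal to any null vector, so $bu_m\ne0$ by \eqref{eq:P}. The vectors $z_m=P_m(b)q+s$ are null and satisfy \eqref{eq:z}. Their differences span $V\cap q^\perp$, so $y$ spans $(V\cap q^\perp)\oplus\spn{z_0}\neq V$. All $z_m$ have the same non-zero $V^\perp$-component, so two of them are parallel only if they are equal. Now \eqref{eq:z} and
\begin{equation}\label{eq:z2}
z_{m+2}-z_m=u_{m+1}(x_m-x_{m+2})+(u_{m+2}-u_m)x_{m+1}\neq0
\end{equation}
show that each face has four distinct vertices and that $y$ is regular.
\end{proof}

\noindent Interchanging $x$ and $y$, we see that $y$ again has an admissible pair. So the step \eqref{eq:next} can be repeated indefinitely, with a free choice from a non-empty open set each time, and every $k$-spherical isothermic net is obtained in this way. The axis is the only subspace that the $V_n$ are forced to share:

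\begin{corollary}\label{cor:exact}
If $x$ has an admissible pair, then it is a $+$-line of a $k$-spherical isothermic net on $I\times\mathbb Z$ with $\bigcap_nV_n=A$.
\end{corollary}
\begin{proof}
Suppose that $Y:=V_0\cap\dots\cap V_n$ is larger than $A$. The vectors $q$ in admissible pairs of the $n$-th line form a non-empty open subset of $V_n\cap A^\perp$, so one of them is not orthogonal to $Y$. For this choice, $Y\cap V_{n+1}=Y\cap q^\perp$ is smaller than $Y$.
\end{proof}

\subsection{Curvature lines in terms of elliptic functions}
In this subsection let $k=2$ and $\dim A=2$; the other dimensions are the subject of Section~\ref{sec:vessiot}. For each $n$, choose a unit normal $s_n$ of $V_n$ and a basis $q_1,q_2$ of $V_n\cap A^\perp$ such that $s_n\wedge q_1\wedge q_2$ is a fixed generator of $\Lambda^3A^\perp$. Using the Hodge star, define the quadratic polynomial
\[
\eta_{m,n}(\lambda):=*\big(s_n\wedge P_m(\lambda)q_1\wedge P_m(\lambda)q_2\big)\in\mathfrak{so}(V_n).
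\]
Let $\Delta(\lambda)$ be the Gram determinant of $P_m(\lambda)q_1,P_m(\lambda)q_2$, a polynomial of degree at most $4$. For real $\lambda$, every null vector in $N_m(\lambda)$, formed with $U'=U$, is an eigenvector of $\eta$ with eigenvalue $\pm\sqrt{\Delta(\lambda)}$. There are two such null lines if $\Delta(\lambda)>0$ and none if $\Delta(\lambda)<0$. Define $\tau_{m,n}$ and $\nu_{m,n}$ by
\[
\eta_{m,n}(a_m)F_{m+1,n}=\tau_{m,n}F_{m+1,n},\qquad \eta_{m,n}(0)F_{m,n}=\nu_{m,n}F_{m,n}.
\]

\begin{lemma}
We have $\eta_j=\Gamma_{ji}\eta_i\Gamma_{ij}$ on every edge of the net. Moreover, $\Delta$ and $\tau_m:=\tau_{m,n}$ do not depend on $n$, and $\nu_{m,n}=(-1)^{m+n}\nu_{0,0}$.
\end{lemma}
\begin{proof}
Along the $+$-lines, the first claim follows from \eqref{eq:Gamma}. Consider the ribbon between the lines $n$ and $n+1$. By \eqref{eq:H}, the vectors $0\oplus v$ in $H_n+H_{n+1}$ are those with $v\in A$. So the proof of Lemma~\ref{lem:Z} yields maps $\tilde P=\lambda+\tilde Z:A^\perp\to\R^{4,1}$ that satisfy \eqref{eq:P} and \eqref{eq:Gamma} on all edges of the ribbon.

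Along the line $n$, the vector $\tilde Zs_n$ is constant and orthogonal to $V_n$. Hence $\tilde Ps_n=(\lambda-b_n)s_n$, by \eqref{eq:P} on a transversal edge. Also $\tilde Pq_l\equiv Pq_l$ modulo $s_n$ for $l=1,2$. Thus $\Lambda^3\tilde P$ maps the fixed generator to a $3$-vector with Hodge star $(\lambda-b_n)\eta$. The same holds along the line $n+1$, with the same factor. This proves the first claim, and with it the claim on $\Delta$.

On the edge from $(m,n)$ to $(m,n+1)$, the map $\Gamma(a_m)$ sends $F_{m+1,n}$ to $F_{m+1,n+1}/\rho_{m,n}$. So $\tau_{m,n+1}=\tau_{m,n}$. Finally, the residue of $\eta_j\Gamma_{ji}=\Gamma_{ji}\eta_i$ at $\lambda=0$ gives $\nu_j=-\nu_i$.
\end{proof}

\noindent Suppose that $\Delta$ has four simple zeros. Write the curve $\tau^2=\Delta(\lambda)$ as $\C/\Lambda$, with the origin at a branch point. Let $\pm\omega$ lie over $\lambda=\infty$, and let $p_m,\kappa\in\C$ represent the points $(a_m,\tau_m)$ and $(0,\nu_{0,0})$. With the Weierstrass $\sigma$-function, put
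\[
h(z):=\frac{\sigma(z-\omega)}{\sigma(z+\omega)}=\frac1{h(-z)},\qquad \kappa_l:=(-1)^l\kappa .
\]
The standard eigenline argument (cf.~\cite{HMNP}) now gives a discrete counterpart of Darboux's formula \cite{D,BHS}.

\begin{proposition}\label{prop:elliptic}
If $\Delta$ has four simple zeros, then the $n$-th line is M\"obius equivalent to a curve $m\mapsto C_{m,n}h(w_{m,n})$ in $\C\cup\{\infty\}$, where
\[
w_{m+1,n}=w_{m,n}+\kappa_{m+n}-p_m,\qquad C_{m+1,n}=C_{m,n}\,\frac{h(p_m)}{h(\kappa_{m+n})}.
\]
\end{proposition}
\begin{proof}
Identify the $n$-th sphere with $\C P^1$ and write $f_m$ for $f_{m,n}$. Then $\eta_{m,n}$ becomes a quadratic polynomial in $\mathfrak{sl}_2(\C)$ with eigenvalues $\pm\tau/2$. Let $\psi_m:\C/\Lambda\to\C P^1$ be the eigenline of $\tau/2$, so that $f_m=\psi_m(\kappa_{m+n})$ and $f_{m+1}=\psi_m(p_m)$.

The points $\psi_m(\omega)$ and $\psi_m(-\omega)$ are the two eigenlines of the constant leading coefficient of $\eta$. We move them to $0$ and $\infty$. Since $\det(v,\eta(\lambda)v)$ is quadratic in $\lambda$ for $v\in\C^2$, the non-constant function $\psi_m$ has degree $2$. Hence
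\[
\psi_m(z)=c_mh(z)h(\zeta_m-z),
\]
where $\zeta_m$ represents the sum of the two points of a fibre. Conjugation by $\Gamma$ gives
\[
\frac{\psi_{m+1}-f_m}{\psi_{m+1}-f_{m+1}}=\frac{\lambda-a_m}{\lambda}\cdot\frac{\psi_m-f_m}{\psi_m-f_{m+1}},
\]
with the usual interpretation if a vertex is at $\infty$. The zeros of the right hand side are $-p_m$ and $\zeta_m-\kappa_{m+n}$, so we may take $\zeta_{m+1}=\zeta_m-\kappa_{m+n}-p_m$. Then $\psi_m(p_m)=\psi_{m+1}(-\kappa_{m+n})$ gives $c_{m+1}=c_mh(p_m)h(\kappa_{m+n})$ when $f_{m+1}\neq0,\infty$, and by continuity in $\zeta_m$ in general. Now put $w_{m,n}=\zeta_m-\kappa_{m+n}$ and $C_{m,n}=c_mh(\kappa_{m+n})$.
\end{proof}

\section{Discrete isothermic nets of Vessiot type}\label{sec:vessiot}
\subsection{Twisted surfaces of revolution, cylinders and cones}
We first determine the nets whose spaces $V_n$ share a subspace of dimension $k+1$. They include all nets with $\dim A=k+1$, the largest possible value.

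\begin{proposition}\label{prop:pencil}
Suppose that the spaces $V_n$ of a $k$-spherical isothermic net contain a fixed subspace $W$ of dimension $k+1$. Then the net has a lift $\Phi$ with
\begin{equation}\label{eq:Phi}
\Phi_{m+1,n}=R_{v_m}\Phi_{m,n},\quad v_m\in W,\qquad \Phi_{0,n+2}-\Phi_{0,n}\perp W .
\end{equation}
Conversely, any net with such a lift is isothermic, and $V_n\subset W+\spn{\Phi_{0,n}}$.
\end{proposition}
\begin{proof}
Let $u_{m,n}$ be the value at $F_{m,n}$ of a linear form on $V_n$ with kernel $W$. Reducing \eqref{eq:M} modulo $W$ gives
\[
u_{m,n}=-\rho_{m,n}u_{m+1,n},\qquad u_{m+1,n+1}=-\rho_{m,n}u_{m,n+1}.
\]
So $u$ never vanishes, and we can scale the forms such that $u_{m,n}u_{m,n+1}=1$. Put $\Phi:=F/u$ and $d_{m,n}:=\Phi_{m+1,n}-\Phi_{m,n}$. Then \eqref{eq:M} becomes
\begin{equation}\label{eq:d}
d_{m,n+1}=-u_{m,n}u_{m+1,n}\,d_{m,n}.
\end{equation}
Thus $d_{m,n}$ is parallel to $v_m:=d_{m,0}$, which gives the first equation of \eqref{eq:Phi}, and $d_{m,n+2}=d_{m,n}$. So $\Phi_{m,n+2}-\Phi_{m,n}$ is independent of $m$, and hence fixed by every $R_{v_m}$. As the $v_m$ span $W$, this vector is orthogonal to $W$.

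Conversely, \eqref{eq:Phi} implies $d_{m,n+2}=d_{m,n}\parallel v_m$. Choose $u_{m,0}\neq0$ such that \eqref{eq:d} holds for $n=0$, and put $u_{m,n+1}=1/u_{m,n}$. Then \eqref{eq:d} holds for all $n$, and $u\Phi$ solves \eqref{eq:M}.
\end{proof}

\noindent For $k=2$, the spheres belong to the pencil $W^\perp$. By \eqref{eq:Phi}, the net is generated by reflections from a curve that alternates between two circles orthogonal to this pencil.

For $k=1$, the space $W$ itself is a pencil. No vertex lies in $W$, and none is orthogonal to $W$, since it would be fixed by the reflections. The last condition in \eqref{eq:Phi} says that $f_{0,n}$ and $f_{0,n+2}$ lie on the same member of $W$. In the three normal forms of a pencil, a reflection $R_v$ with $v\in W$ replaces the angle $\theta$ by $c-\theta$, the height $t$ by $c-t$, or the point $p$ by $cp/|p|^2$. Hence, with $\varepsilon:=(-1)^{m+n}$ and a constant $\delta\in\R$, the nets \eqref{eq:Phi} are
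\begin{equation}\label{eq:twist}
f_{m,n}=\big(\alpha_ne^{\mathrm i(t_m+\varepsilon\delta)},\beta_n\big),\qquad
f_{m,n}=(\alpha_n,\beta_n,t_m+\varepsilon\delta),\qquad
f_{m,n}=t_me^{\varepsilon\delta}\gamma_n,
\end{equation}
where $\alpha_n,\beta_n,t_m\in\R$ and $\gamma_n\in S^2$.

\begin{definition}
The nets \eqref{eq:twist} are called \emph{twisted surfaces of revolution, cylinders} and \emph{cones}, respectively.
\end{definition}
\noindent For $\delta=0$ they are the ordinary discrete surfaces of revolution, cylinders and cones.

\subsection{Vessiot's Theorem}
\begin{theorem}\label{thm:main}
Let $f$ be a $k$-spherical isothermic net that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] some $+$-line has $2^{2k+1}+1$ consecutive vertices that are pairwise distinct;
\item[(b)] the labels $a_m$ take at least $2k+2$ values;
\item[(c)] some $2k+2$ consecutive labels $a_m$ are equal.
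\end{itemize}
Then $\dim A\ge2$, and in a suitable Euclidean subgeometry the following holds. If $k=1$, then $f$ is a twisted surface of revolution, cylinder or cone. If $k=2$, then the spheres of the $+$-lines satisfy \emph{(V1)}, \emph{(V2)} or \emph{(V3)}.

The numbers in \emph{(a)} and \emph{(b)} cannot be lowered.
\end{theorem}

\noindent To prepare the proof, suppose that $\dim A\le1$, and let $x$ be any $+$-line. By Theorem~\ref{thm:next} it has an admissible pair $(q,b)$. Choose a hyperplane $U'$ of $V$ with $q\in U'\subset U$, and a basis $q_0,\dots,q_k$ of $U'$. Define a polynomial $K_m$ of degree $k+1$ with values in $V$ by
\[
(K_m(\lambda),v)=\det\big(P_m(\lambda)q_0,\dots,P_m(\lambda)q_k,v\big),\qquad v\in V.
\]
If $\dim N_m(a)=1$, then $K_m(a)$ spans $N_m(a)$. If $\dim N_m(a)=1+r$, then $K_m$ vanishes at $a$ to order at least $r$.

By \eqref{eq:Gamma} we have $K_j=\Gamma_{ji}K_i$, so $D:=(K_m,K_m)$ does not depend on $m$. For $\lambda$ near $b$, the vector $K_m(\lambda)$ is orthogonal to a timelike vector, hence $D\not\equiv0$. On the other hand, $N_m(0)$ and $N_m(a_m)$ contain null vectors. Writing $\mu(a)$ for the order of vanishing of $D$ at $a$, we obtain
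\begin{equation}\label{eq:D}
D(0)=D(a_m)=0,\qquad \sum_{a\ne0}\mu(a)\le 2k+1 .
\end{equation}

Let $T_{ji}$ be the product of the maps $\Gamma$ along the curve from $i$ to $j$, restricted to $V$. It maps the frame $(P_iq_0,\dots,P_iq_k,K_i)$, whose determinant is $D$, to the corresponding frame at $j$. By Cramer's rule,
\begin{equation}\label{eq:pole}
\text{the pole order of $T_{ji}$ at $a$ is at most $\mu(a)$.}
\end{equation}
For $a\neq0$, write $i\sim_aj$ if $T_{ji}$ has no pole at $a$. This is an equivalence relation, since $T_{ij}$ is the adjoint of $T_{ji}$.

\begin{lemma}\label{lem:sep}
If $i\sim_aj$ for all $a\ne0$, then $x_i\parallel x_j$.
\end{lemma}
\begin{proof}
Let $\mathcal M_m$ be the set of rational functions $v$ with values in $V$ that are regular at $0$ and satisfy $v(0)\perp x_m$. If $l$ is a neighbour of $m$, with label $a$, and $v\in\mathcal M_m$, then $\Gamma_{lm}v$ is regular at $0$ and $(\Gamma_{lm}v,x_l)=\frac{\lambda}{\lambda-a}(v,x_l)$. So $\Gamma_{lm}\mathcal M_m=\mathcal M_l$, and therefore $T_{ji}\mathcal M_i=\mathcal M_j$.

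Now $\mathcal M_i$ contains $\lambda V$ and $V\cap x_i^\perp$. As $T_{ji}(\infty)=\mathrm{id}$ and $0$ is the only possible pole, we get $T_{ji}=\mathrm{id}+B/\lambda$, where $B$ has rank at most one. Orthogonality makes $B$ skew, so $B=0$. Hence $\mathcal M_i=\mathcal M_j$.
\end{proof}

\noindent For a finite arc of the curve and $a\ne0$, let $\mathcal T_a$ be the following connected graph. Its vertices are the $\sim_a$-classes of vertices of the arc. Two classes are adjacent if they contain the two ends of an edge of the arc; such an edge has label $a$. The next lemma is an elementary version of the description of a Bruhat--Tits tree by neighbouring lattices, cf.~\cite{S}.

\begin{lemma}\label{lem:tree}
The graph $\mathcal T_a$ is a tree of diameter at most $\mu(a)$. The valence of the class of $m$ is at most the number of null lines in $N_m(a)$.
\end{lemma}
\begin{proof}
Put $t:=\lambda-a$. To an oriented edge $(ij)$ with label $a$ and $i\sim_am$ we assign its \emph{direction} $\spn{T_{mi}(a)x_j}$. This is a null line in $N_m(a)$.

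We claim that two such edges $(ij)$ and $(i'j')$ with the same direction satisfy $j\sim_aj'$. Write $T:=T_{i'i}$, so that $T_{j'j}=\Gamma_{j'i'}T\Gamma_{ij}$, and decompose
\[
Tx_j=\alpha x_{j'}+\beta x_{i'}+z,\qquad z\perp x_{i'},x_{j'} .
\]
By assumption $\alpha(a)\ne0$ and $z=O(t)$. As $Tx_j$ is null, $\beta=O(t^2)$. Hence $\Gamma_{j'i'}Tx_j=O(t)$, and $T_{j'j}x_j$ is regular at $a$. For $v\perp x_i,x_j$ we have $(Tv,x_{j'})=O(t)$, so $T_{j'j}v$ is regular. Finally $\Gamma_{ij}x_i=O(t)$, so $T_{j'j}x_i$ is regular. This proves the claim and the bound on the valence.

Next let $C_0,\dots,C_\ell$ be a path in $\mathcal T_a$ with $\ell\geq1$ and $C_{r-1}\ne C_{r+1}$ for all $r$. Choose edges $(i_rj_r)$ with $i_r\in C_{r-1}$ and $j_r\in C_r$. In
\[
T_{j_\ell i_1}=\Gamma_{j_\ell i_\ell}T_{i_\ell j_{\ell-1}}\cdots T_{i_2j_1}\Gamma_{j_1i_1},
\]
the coefficient of $t^{-\ell}$ is
\[
\prod_{r=1}^{\ell-1}\big(x_{j_{r+1}},T_{i_{r+1}j_r}(a)x_{i_r}\big)\ x_{i_\ell}\otimes x_{j_1}.
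\]
The $r$-th factor pairs the directions of two edges that lead from $C_r$ to different classes. These are distinct null lines, so the factor is non-zero. Hence $C_\ell\neq C_0$, and $\ell\le\mu(a)$ by \eqref{eq:pole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Once $\dim A\ge2$ is known, the geometric conclusions follow from Propositions~\ref{prop:axis} and \ref{prop:pencil}. Optimality is shown in Example~\ref{ex:cube}. So we assume $\dim A\le1$ and show that all three conditions fail.

Condition (b) contradicts \eqref{eq:D}. If $a_0=\dots=a_{\ell-1}=a$, then the coefficient of $(\lambda-a)^{-\ell}$ in $T_{\ell0}$ is $\prod_{m=1}^{\ell-1}(x_{m+1},x_{m-1})\,x_{\ell-1}\otimes x_1\ne0$. By \eqref{eq:D} and \eqref{eq:pole} we get $\ell\le2k+1$, so (c) fails.

For (a), consider a finite arc with pairwise distinct vertices. Call a vertex $m$ \emph{special} if $\dim N_m(a)\ge3$ for some $a\ne0$. If the arc has no special vertex, then by Lemma~\ref{lem:tree} each $\mathcal T_a$ is a path with at most $\mu(a)+1$ vertices. By Lemma~\ref{lem:sep}, the number of vertices of the arc is then at most
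\begin{equation}\label{eq:count}
\prod_{a\ne0}(\mu(a)+1)\le2^{2k+1}.
\end{equation}

Now suppose that $m$ is special. Then $\mu(a)\ge4$. By \eqref{eq:D}, this forces $k=2$ and $\dim N_m(a)=3$, the value $a$ is unique, and the product in \eqref{eq:count} is at most $10$. If $N_m(a)$ is not Lorentzian, it contains at most one null line, and $m$ does not affect the argument for \eqref{eq:count}.

If $N_m(a)$ is Lorentzian, then $P_m(a)U'$ is a spacelike line. So the $2$-dimensional kernel $U_0$ of $P_m(a)|_{U'}$ is the radical of the form $(P_m(a)\,\cdot\,,P_m(a)\,\cdot\,)$ on $U'$, and this form does not depend on $m$. By \eqref{eq:P}, $x_m$ lies in the fixed $2$-plane $V\cap U_0^\perp$. Hence the arc has at most two vertices of this kind. Removing them leaves at most three arcs, each with at most $10$ vertices. In total there are at most $2+3\cdot10=32$ vertices, so (a) fails in this case too.
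\end{proof}

\noindent For channel surfaces the twist disappears and fewer vertices suffice. We only need the following property of a discrete channel surface with circular $+$-lines \cite[Cor.~2.11]{HRS}: the points $f_{m,n}$, $f_{m',n}$, $f_{m',n+1}$, $f_{m,n+1}$ are concircular for all $m,m',n$.

\begin{corollary}\label{cor:channel}
Let $f$ be an isothermic discrete channel surface whose adjacent generating circles are distinct. If one generating circle carries five distinct vertices, then $f$ is a surface of revolution, a cylinder or a cone in a suitable Euclidean subgeometry.
\end{corollary}
\begin{proof}
Describe a ribbon as in the proof of Theorem~\ref{thm:next}. Concircularity gives $z_{m+2}-z_m\in\spn{x_m,x_{m+2}}$. By \eqref{eq:z2}, we obtain $u_{m+2}=u_m$ and $y_{m+2}-y_m\parallel x_{m+2}-x_m$. So $W:=\spn{F_{m+2,n}-F_{m,n}\mid m,m+2\in I}$ does not depend on $n$, and it lies in every $V_n$.

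If $W=\spn e$, then $F_{m+2,n}=R_eF_{m,n}$, and each circle carries at most four vertices. Hence $\dim W=2$, and $f$ has one of the forms \eqref{eq:twist}. Moreover, a single reflection $R_v$ with $v\in W$ maps $f_{m,n}$ to $f_{m+2,n}$ for all $n$. For cylinders and cones this forces $\delta=0$. For surfaces of revolution it forces $\delta=l\pi/2$ with $l\in\mathbb Z$. Then $e^{\mathrm i\varepsilon\delta}=\mathrm i^l(-1)^{lm}(-1)^{ln}$ can be absorbed into $t_m$ and $\alpha_n$.
\end{proof}

\subsection{Examples}
We conclude by showing that the numbers $5$, $9$ and $33$ are optimal.

\begin{example}\label{ex:tube}
Take a rounded square in a plane, made of quarter circles of radius $2$ and segments of length $1$, and consider the tube of radius $1$ around it. The tube consists of pieces of tori and cylinders. On each circle where two pieces meet, choose the vertices at the angles $\varphi_0,\varphi_1,-\varphi_0,-\varphi_1$ from the outer normal of the plane curve, where $0<\varphi_0<\varphi_1<\pi$, and repeat them periodically. This is a discrete channel surface, with the pieces of the tube as Lie cyclides.

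Each face is an isosceles trapezoid with legs $\ell_m$ and parallel sides $g_{m,n}$, $g_{m+1,n}$, and $g_{m+2,n}=g_{m,n}$. Its cross-ratio $-\ell_m^2/(g_{0,n}g_{1,n})$ factorizes, so the net is isothermic.

The planes of the circles $n-1$ and $n+1$ meet the base plane in a common point, whose powers with respect to these circles are $3$ and $8$. So the two circles are not cospherical, and the net is nowhere-spherical. On a surface of revolution, a cylinder or a cone, however, any two generating circles are cospherical. Thus four vertices do not suffice in Corollary~\ref{cor:channel}.
\end{example}

\begin{example}\label{ex:cube}
Let $V$ be Lorentzian of dimension $k+2$. For $k=1$, take a conic in $\mathbb P(V)$ that crosses the circle in four points. For $k=2$, take the twisted cubic through six points of the sphere, no four of them coplanar. It meets every real plane, so it does not lie on the sphere, and it crosses the sphere at the six points.

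In both cases we obtain a polynomial $K$ of degree $k+1$ whose coefficients form a basis of $V$. We choose the parameter such that the leading coefficient $e$ is timelike and $D=(K,K)$ has $2k+2$ simple real zeros, one of them $0$. Let $L$ be the set of the other $2k+1$ zeros.

Put $U':=V\cap e^\perp$ and $x_0:=K(0)$, and define $Z_0$ on $U'$ by
\[
(Z_0q,K(\lambda))=-\lambda(q,K(\lambda)).
\]
This is possible since the right hand side has degree at most $k+1$. Then $Z_0U'\perp x_0$, and $K_0=K$ for a suitable basis of $U'$.

We apply the recursion of Proposition~\ref{prop:curves}. As $D$ has only simple zeros, no $K_m$ has a zero, and so $N_m(\lambda)=\spn{K_m(\lambda)}$. For $a\ne a'$ we have $N_m(a)\cap N_m(a')\subset\spn e$. Hence the null lines $N_m(a)$, $a\in L\cup\{0\}$, are distinct. So at every step each $a\in L$ can be used as a label, and it determines the next vertex. Using the same label again undoes the step.

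\smallskip\noindent\emph{Only the parities of the labels matter.} On an edge $(ij)$ with label $a$ we have $K_i(0)\parallel x_i$ and $K_i(a)\parallel x_j$. So there are polynomials $\alpha$, $\beta$ and $z\perp x_i,x_j$ with
\begin{align*}
K_i&=(\lambda-a)\alpha x_i+\lambda\beta x_j+\lambda(\lambda-a)z,\\
K_j&=\lambda\alpha x_i+(\lambda-a)\beta x_j+\lambda(\lambda-a)z,\\
D&=2a\lambda(\lambda-a)\alpha\beta+\lambda^2(\lambda-a)^2(z,z).
\end{align*}
Thus $2K_j\otimes K_i/D$ has the residue $-x_j\otimes x_i$ at $0$ and the residue $x_i\otimes x_j$ at $a$, just like $\Gamma_{ji}$. It follows that
\[
R_{K_j}\Gamma_{ji}=\Gamma_{ji}R_{K_i}=\Gamma_{ji}-2K_j\otimes K_i/D
\]
is regular at $0$ and at $a$. Hence, for any sequence of steps from $i$ to $j$, the map $T_{ji}R_{K_i}^{\,l}$ is regular at $a\in L$ if $l$ has the parity of the number of steps with label $a$. It is regular at $0$ if $l$ has the parity of the total number of steps.

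If every label is used an even number of times, then $T_{ji}$ has no poles, so $T_{ji}=\mathrm{id}$ and $P_j=P_i$. If every label is used an odd number of times, then likewise $T_{ji}R_{K_i}=R_e$ and $P_j=R_eP_i$. So the map $P$ and the point $x_S$ reached from $x_0$ depend only on the set $S\subset L$ of labels used an odd number of times, and $x_{L\setminus S}=R_ex_S$.

\smallskip\noindent\emph{The $2^{2k+1}$ points $x_S$ are distinct.} If $S$ and $S'$ differ in one or two labels, then $x_S$ and $x_{S'}$ are two of the distinct null lines $N_m(a)$ at one vertex. If $S'=L\setminus S$, then the points differ because $e$ is timelike. As $|L|\le5$, the only other case is that $S$ and $L\setminus S'$ differ in one or two labels.

Suppose that $x_S=x_{S'}$ in this case. Then $R_e$ interchanges two null lines $N_m(a)$ and $N_m(a')$, so the plane $Y$ spanned by them contains $e$. Thus the forms $(\cdot,K_m(a))$ and $(\cdot,K_m(a'))$ are proportional on $U'$. Since
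\[
(P_m(\lambda)q,K_m(a))=(\lambda-a)(q,K_m(a)),
\]
and similarly for $a'$, the plane $Y$ contains $N_m(\lambda)$ for every $\lambda$. But a plane cannot contain $2k+2$ null lines.

\smallskip\noindent\emph{The net.} A Hamiltonian path in the cube of subsets of $L$ gives a polarized curve with $2^{2k+1}$ distinct vertices and $2k+1$ different labels. It passes through the points $K(a)$, $a\in L\cup\{0\}$, so it spans $V$, and $A\subset\spn e$ by Proposition~\ref{prop:curves}. For $b$ with $D(b)>0$, the space $P_0(b)U'=V\cap K(b)^\perp$ contains timelike vectors, so there is an admissible pair.

By Corollary~\ref{cor:exact}, the curve is a $+$-line of a $k$-spherical isothermic net whose spaces $V_n$ have no common $2$-plane. The conclusions of Theorem~\ref{thm:main} fail for this net.
\end{example}

\begin{thebibliography}{99}
\bibitem{AF1} N.\,C.~Affolter, A.\,Y.~Fairley, \emph{Discrete K\oe nigs nets and finite Laplace sequences}, arXiv:2508.02851.
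\bibitem{AF2} N.\,C.~Affolter, A.\,Y.~Fairley, \emph{Discrete K\oe nigs nets, inscribed quadrics and autoconjugate curves}, arXiv:2510.26618.
\bibitem{BF} A.\,I.~Bobenko, A.\,Y.~Fairley, \emph{Circular nets with spherical parameter lines and terminating Laplace sequences}, arXiv:2312.04341.
\bibitem{BHS} A.\,I.~Bobenko, T.~Hoffmann, A.\,O.~Sageman-Furnas, \emph{Isothermic tori with one family of planar curvature lines and area constrained hyperbolic elastica}, preprint, 2023.
\bibitem{BS} A.\,I.~Bobenko, Yu.\,B.~Suris, \emph{Isothermic surfaces in sphere geometries as Moutard nets}, Proc. R. Soc. A \textbf{463} (2007), arXiv:math/0610434.
\bibitem{BCHPR} F.\,E.~Burstall, J.~Cho, U.~Hertrich-Jeromin, M.~Pember, W.~Rossman, \emph{Discrete $\Omega$-nets and Guichard nets via discrete Koenigs nets}, arXiv:2008.01447.
\bibitem{BHRS} F.\,E.~Burstall, U.~Hertrich-Jeromin, W.~Rossman, S.~Santos, \emph{Discrete surfaces of constant mean curvature}, arXiv:0804.2707.
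\bibitem{CPS} J.~Cho, M.~Pember, G.~Szewieczek, \emph{Constrained elastic curves and surfaces with spherical curvature lines}, arXiv:2104.11058.
\bibitem{D} G.~Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, vol.~IV, Gauthier-Villars, 1896.
\bibitem{HMNP} U.~Hertrich-Jeromin, I.~McIntosh, P.~Norman, F.~Pedit, \emph{Periodic discrete conformal maps}, J. reine angew. Math. \textbf{534} (2001).
\bibitem{HPP} U.~Hertrich-Jeromin, M.~Pember, D.~Polly, \emph{Channel linear Weingarten surfaces in space forms}, arXiv:2105.00702.
\bibitem{HRS} U.~Hertrich-Jeromin, W.~Rossman, G.~Szewieczek, \emph{Discrete channel surfaces}, Math. Z. \textbf{294} (2020); numbering as in arXiv:1809.01750.
\bibitem{HS} T.~Hoffmann, G.~Szewieczek, \emph{Isothermic nets with spherical parameter lines from discrete holomorphic maps}, arXiv:2403.13476.
\bibitem{P} D.~Polly, \emph{Channel linear Weingarten surfaces in smooth and discrete differential geometry}, Dissertation, TU Wien, 2022.
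\bibitem{S} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\end{thebibliography}
\end{document}
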